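\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DZ}{\mathbb Z}
\newcommand{\DQ}{\mathbb Q}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CP}{\mathcal P}
\newcommand{\CO}{\mathcal O}
\newcommand{\ff}{\mathbf f}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Lefschetz operators over arbitrary rings]{Lefschetz operators and Hodge--Riemann forms over arbitrary rings}
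\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider modules over a commutative ring that are graded by the weight lattice of a symmetrizable Kac--Moody algebra and carry divided power operators in the negative simple root directions. We prove that these operators come from an integrable representation of the quantum group precisely when they satisfy the higher order Serre relations and a hard Lefschetz condition. One ingredient is that the higher order Serre relations present Lusztig's integral form. In the second part we characterize tilting modules, over every ring by conditions on the operators alone, and over every semilocal ring by Hodge--Riemann forms. The latter characterization fails over $\DZ$. In finite type it is restored, with positive definite forms, by passing to a direct power of the module.
\end{abstract}

\maketitle

\section{Introduction}

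Let $X$ be a weight lattice with set of simple roots $\Pi$, and let $M=\bigoplus_{\mu\in X}M_\mu$ be a graded module with operators $F_\alpha$ of degree $-\alpha$ for $\alpha\in\Pi$. When do the $F_\alpha$ come from a representation? For $\fsl_2$, in finite dimension and characteristic $0$, there are two classical answers: the hard Lefschetz property, and the existence of a bilinear form of Hodge--Riemann type. Fiebig \cite{F1} extended the second answer to finite root systems. His \emph{HR-forms} detect semisimple graded representations of the Lie algebra over fields of characteristic $\ne2$, and tilting modules over $\DZ_p$ for $p\neq2$. Here we extend the first answer, which involves nothing but the given operators. We do so over all commutative rings, for all symmetrizable Cartan matrices and for all values of the quantum parameter. We then deduce a theorem on HR-forms in the same generality.

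So let $(\pr\beta\alpha)_{\alpha,\beta\in\Pi}$ be a symmetrizable generalized Cartan matrix, realized on a lattice $X$ in which the simple roots are linearly independent and fundamental weights exist. Choose integers $d_\alpha>0$ with $d_\alpha\pr\beta\alpha=d_\beta\pr\alpha\beta$. Put $\CZ=\DZ[v,v^{-1}]$ and $v_\alpha=v^{d_\alpha}$, and write $\qb nt_\alpha$ for the symmetric Gaussian binomial in $v_\alpha$ (zero for $t<0$). Let $A$ be any commutative $\CZ$-algebra and $U_A$ Lusztig's quantum group with divided powers over $A$. For finite root systems and $v=1$, the $U_A$-modules of finite rank are the representations of the simply connected Chevalley group over $A$.

Our data are an $X$-graded $A$-module $M$ and $A$-linear operators $F_\alpha^{(n)}$ of degree $-n\alpha$, for $\alpha\in\Pi$ and $n\ge0$, subject to the following.
\begin{enumerate}
\item[$(\ast)$] We have $F_\alpha^{(0)}=1$ and $F_\alpha^{(a)}F_\alpha^{(b)}=\qb{a+b}a_\alpha F_\alpha^{(a+b)}$, and each vector is killed by $F_\alpha^{(n)}$ for all large $n$.
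\end{enumerate}
Divided powers with negative exponent are zero. We say that $M$ has the \emph{Lefschetz property} if for all $\alpha\in\Pi$ and $\mu\in X$, with $n=\pr\mu\alpha$, the matrix
$$
\Bigl(v_\alpha^{jk}F_\alpha^{(n+j+k)}\Bigr)_{k,j\ge0}\colon\ \bigoplus_{j\ge0}M_{\mu+j\alpha}\longrightarrow\bigoplus_{k\ge0}M_{s_\alpha\mu-k\alpha}
$$
is bijective. For $v=1$ this map is a truncation of $\exp(F_\alpha)$. The \emph{Serre--Lusztig relations} \cite[7.1.5]{L} are
$$
S_{\alpha,\beta}^{m,N}:=\sum_{s=0}^N(-1)^sv_\alpha^{s(c-N+1)}F_\alpha^{(N-s)}F_\beta^{(m)}F_\alpha^{(s)}=0
$$
for $\alpha\ne\beta$, $m\geq0$ and $N>c:=-m\pr\beta\alpha$. For operators $E_\alpha^{(n)}$ of degree $+n\alpha$, the \emph{commutation relations} are
\begin{equation}\tag{C}
\begin{aligned}
E_\alpha^{(a)}F_\beta^{(b)}&=F_\beta^{(b)}E_\alpha^{(a)}&&(\alpha\ne\beta),\\
E_\alpha^{(a)}F_\alpha^{(b)}x&=\sum_{t\ge0}\qb{a-b+\pr\mu\alpha}t_\alpha F_\alpha^{(b-t)}E_\alpha^{(a-t)}x&&(x\in M_\mu).
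\end{aligned}
\end{equation}

\begin{theorem1}
For data satisfying $(\ast)$ the following are equivalent.
\begin{enumerate}
\item The graded module $M$ and the $F_\alpha^{(n)}$ come from an integrable $U_A$-module.
\item $M$ has the Lefschetz property and the Serre--Lusztig relations hold.
\item There are operators $E_\alpha^{(n)}$ that satisfy the analogue of $(\ast)$ and the relations {\rm(C)}.
\end{enumerate}
The $U_A$-module structure is then unique.
\end{theorem1}

No finiteness or flatness is assumed here. The proof rests on a presentation of Lusztig's integral form by the Serre--Lusztig relations (Theorem \ref{thm-pres}).

In the second part of the article we add the following assumption.
\begin{enumerate}
\item[$(\ast\ast)$] Each $M_\mu$ is finitely generated and projective, and the weights of $M$ lie in a finite union of sets $\{\mu\mid\mu\le\gamma\}$.
\end{enumerate}
An \emph{HR-form} on $M$ is a symmetric bilinear form for which distinct weight spaces are orthogonal, which is perfect on each $M_\mu$, and for which the adjoints $E^{(n)}_\alpha$ of the $F_\alpha^{(n)}$ satisfy (C). Define the \emph{coinvariants} and the \emph{primitive vectors} of weight $\lambda$ by
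\begin{align*}
C_\lambda(M)&=M_\lambda/D_\lambda(M),\quad\text{where }D_\lambda(M)=\textstyle\sum_{\alpha\in\Pi,\,n>0}F_\alpha^{(n)}M_{\lambda+n\alpha},\\
P_\lambda(M)&=\{x\in M_\lambda\mid F_\alpha^{(n)}x=0\text{ for all $\alpha\in\Pi$ and $n>\pr\lambda\alpha$}\}.
\end{align*}
Let $\chi(\lambda)$ be the Weyl--Kac character of a dominant weight $\lambda\in X^+$. We consider two rank conditions, each imposed on $M_k=M\otimes_Ak$ for the residue field $k$ of every maximal ideal of $A$:
\begin{align}
\ch M_k&=\textstyle\sum_{\lambda\in X^+}\dim C_\lambda(M_k)\,\chi(\lambda),\tag{W}\\
\ch M_k&=\textstyle\sum_{\lambda\in X^+}\dim P_\lambda(M_k)\,\chi(\lambda).\tag{W$'$}
\end{align}
Condition (W) replaces the standing assumption of \cite{F1} that certain submodules of $M$ split off over $\DZ_p$.

\begin{theorem2}
For data satisfying $(\ast)$ and $(\ast\ast)$ the following are equivalent.
\begin{enumerate}
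\item The data come from a tilting module for $U_A$.
\item The Lefschetz property, the Serre--Lusztig relations, {\rm(W)} and {\rm(W$'$)} hold.
\item {\rm(W)} holds, and the localization of $M$ at each maximal ideal admits an HR-form.
\end{enumerate}
If $A$ is semilocal, they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{3}
\item {\rm(W)} holds, and $M$ admits an HR-form.
\end{enumerate}
\end{theorem2}

This contains the $p$-adic theorem of \cite{F1}, for every prime (Corollary \ref{cor-padic}). It also applies directly to fields of positive characteristic, to roots of unity and to rings such as $\DZ/p^n$. One would like (1) and (4) to be equivalent over all rings. This is false, and the next result says what holds over $\DZ$ instead.

\begin{theorem3}
Let $A=\DZ$ and $v=1$, and let the root system be finite.
\begin{enumerate}
\item Suppose that $M$ is free of finite rank and satisfies $(\ast)$ and {\rm(W)}. Then $M$ is a tilting module if and only if $M^{\oplus r}$ admits a positive definite HR-form for some $r\ge1$.
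\item For each odd prime $n$ there is a tilting module $M$ of type $A_{n-1}$ such that $M^{\oplus r}$ admits no HR-form unless $n-1$ divides $4r$.
\end{enumerate}
\end{theorem3}

We also show that tilting modules with any prescribed dominant highest weight exist in every symmetrizable type (Proposition \ref{prop-exist}).

\begin{remark}
The closest earlier results are Fiebig's sequels \cite{F2,F3}. They treat finite root systems, and construct tilting modules over local Noetherian domains in which the quantum integers $[n]$, $n\neq0$, do not vanish. There the $E$- and $F$-operators are both part of the data, and a further axiom replaces the Serre relations. Symmetric non-degenerate forms on those tilting modules are constructed in \cite[Proposition 8.6]{F3}, so we do not claim the case $p=2$ by itself as new. The method of working down the weights one at a time, used in Sections \ref{sec-tilt} and \ref{sec-Z}, comes from these papers.

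For reductive groups over a field, Theorem 1 has two relatives. Cline, Parshall and Scott \cite{CPS} showed that a module for a Borel subgroup extends to the group once it extends to the minimal parabolic subgroups, and Takeuchi \cite{T} described the hyperalgebra by generators and relations. Section \ref{sec-op} depends on Kashiwara's theorems on Demazure modules \cite{K2}. It uses them in the way that Ryom-Hansen \cite{RH} did for the quantum Kempf vanishing theorem.
\end{remark}

\section{Motivation: Lefschetz operators and quantum $\fsl_2$}\label{sec-rk1}

In this section $q$ is a positive power of $v$, and binomials are taken in $q$. We consider a $\DZ$-graded $A$-module $M$ with operators $F^{(b)}$ of degree $-2b$ that satisfy $(\ast)$. The Lefschetz property says that
$$
L_n=\bigl(q^{jk}F^{(n+j+k)}\bigr)\colon\bigoplus_{j\ge0}M_{n+2j}\to\bigoplus_{k\ge0}M_{-n-2k}
$$
is bijective for all $n\in\DZ$. The more familiar condition is of no use over rings: on the third tensor power of the natural representation of $\mathrm{SL}_2$ over $\DZ$, the map $F\colon M_1\to M_{-1}$ has determinant $\pm2$.

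We call $M$ a \emph{module} if it also carries operators $E^{(a)}$ as in Theorem 1(3). The algebra with weight idempotents $1_n$ defined by the product rules and (C) is spanned by the $F^{(b)}E^{(a)}1_n$. These form a basis of Lusztig's integral form $\dot U$ for $\fsl_2$ \cite[23.2.2]{L}, so the two algebras coincide. In particular, all statements have a mirror image under $E\leftrightarrow F$, $n\leftrightarrow-n$, and
\begin{equation}\label{eq-FE}
F^{(b)}E^{(a)}x=\sum_t\qb{b-a-n}tE^{(a-t)}F^{(b-t)}x\qquad(x\in M_n).
\end{equation}
Each module is the union of its submodules that are finitely generated over $A$. We also recall from \cite[1.3.4]{L} that
\begin{equation}\label{eq-bin}
\sum_t(-1)^tq^{\pm t(r-1)}\qb rt=0\qquad(r\ge1).
\end{equation}

\subsection{Two preparations}
For $k\ge0$ let $\CP_k$ be the set of functions $\DZ\to\CZ$ that are $\DQ(v)$-linear combinations of the functions $s\mapsto q^{hs}$ with $h\in\{-k,-k+2,\dots,k\}$. Then $\CP_k\CP_l\subset\CP_{k+l}$, and $s\mapsto\qb{c\pm s}k$ lies in $\CP_k$ for all $c\in\DZ$.

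\begin{lemma}\label{lem-int}
Fix $c\in\DZ$ and a sign. The functions $s\mapsto q^{\pm(k-j)s}\qb{s+c}j$ with $0\le j\le k$ form a $\CZ$-basis of $\CP_k$.
\end{lemma}
\begin{proof}
They lie in $\CP_k$, whose $\DQ(v)$-span has dimension $k+1$. Their values at $s=-c,\dots,k-c$ form a triangular matrix with units on the diagonal.
\end{proof}

For a module $M$, a vector $x\in M_n$ and $d\in\DZ$ put
$$
\Theta_dx=\sum_{a\ge0}(-1)^aq^{a(d-n-1)}F^{(a+d)}E^{(a)}x\in M_{n-2d}.
$$

\begin{lemma}\label{lem-theta}
\begin{enumerate}
\item We have $\Theta_dx=0$ for $d>n$.
\item The map $\sigma:=\Theta_n\colon M_n\to M_{-n}$ is bijective.
\end{enumerate}
\end{lemma}
The map $\sigma$ is a version of Lusztig's symmetry \cite[5.2]{L}, written as in \cite{CR}.
\begin{proof}
(1) Put $r=d-n$. Inserting \eqref{eq-FE} and writing $a=s+t$, we get
$$
\Theta_dx=\Bigl(\sum_t(-1)^tq^{t(r-1)}\qb rt\Bigr)\sum_s(-1)^sq^{s(r-1)}E^{(s)}F^{(s+d)}x.
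$$
All sums are finite, and the first factor vanishes by \eqref{eq-bin}.

(2) We may assume that $M$ has finitely many weights. Let $l$ be the largest one. By induction on the number of weights and the five lemma, we may assume that $M$ is generated by $M_l$. For $y\in M_l$, part (1) gives $F^{(k)}y=0$ for $k>l$. So the nonzero weight spaces are among the $M_{l-2k}=F^{(k)}M_l$ with $0\le k\le l$. By (C) and the $q$-Vandermonde identity \cite[1.3.1]{L},
$$
\sigma F^{(k)}y=\sum_aq^{-a}\qb{k-l-1}a\qb{l-k}{k-a}F^{(l-k)}y=(-1)^kq^{-k(l-k+1)}F^{(l-k)}y.
$$
Hence $\sigma^2$ acts by a unit on each weight space.
\end{proof}

\subsection{The Lefschetz criterion}
Consider the following equations for vectors $x_a\in M_{n+2a}$, $a\geq0$, almost all of them zero:
\begin{equation}\label{eq-sys}
\sum_{a\ge0}(-1)^aq^{a(d-n-1)}F^{(a+d)}x_a=0\qquad\text{for all $d>n$}.
\end{equation}
Put $j=a-1$ and $k=d-n-1$. Up to rescaling rows and columns by units, the part of \eqref{eq-sys} with $a\ge1$ is $L_{n+2}$. So if $M$ has the Lefschetz property, then each $x_0\in M_n$ extends to a unique solution.

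\begin{proposition}\label{prop-rk1}
The $F^{(b)}$ extend to a module structure on $M$ if and only if $M$ has the Lefschetz property. In that case $(E^{(a)}x)_a$ is the unique solution of \eqref{eq-sys} with $x_0=x\in M_n$. In particular,
\begin{equation}\label{eq-prim}
E^{(a)}x=0\text{ for all $a>0$}\iff F^{(d)}x=0\text{ for all $d>n$}.
\end{equation}
\end{proposition}
\begin{proof}
Let $M$ be a module. To prove that $L_n$ is bijective we may assume that $M$ has finitely many weights. Define a unitriangular automorphism $\xi$ of $\bigoplus_{j\ge0}M_{n+2j}$ by $\xi(x)=\sum_a(-1)^aq^{-a(j+1)}E^{(a)}x$ for $x\in M_{n+2j}$. The $k$-th component of $L_n\xi(x)$ is $q^{jk}\Theta_{n+j+k}x$. By Lemma \ref{lem-theta}, $L_n\xi$ is block triangular with bijective diagonal blocks. So $L_n$ is bijective. By the same lemma $(E^{(a)}x)_a$ solves \eqref{eq-sys}, and \eqref{eq-prim} follows from the uniqueness of the solution.

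Now suppose that $M$ has the Lefschetz property. Let $\widehat M_n$ be the set of degree preserving $\CZ$-linear maps $\phi\colon\dot U1_n\to M$ that commute with all $F^{(b)}$. Then $\dot U$ acts on $\widehat M=\bigoplus_n\widehat M_n$ by $(u\phi)(u')=\phi(u'u)$. The map $\ev\colon\phi\mapsto\phi(1_n)$ commutes with the $F^{(b)}$. The coordinates $\phi_a=\ev(E^{(a)}\phi)$ identify $\widehat M_n$ with $\prod_{a\ge0}M_{n+2a}$. By (C) and \eqref{eq-FE}, the vectors killed by almost all $E^{(a)}$ and $F^{(b)}$ form a module $M'\subset\widehat M$. We claim that $M'_n$ consists exactly of the solutions $(\phi_a)$ of \eqref{eq-sys}. Then $\ev\colon M'\to M$ is bijective, and the proof is complete.

Elements of $M'_n$ are solutions by Lemma \ref{lem-theta}. Conversely, let $(\phi_a)$ be a solution, with $\phi_a=0$ for $a>a_0$. Then $E^{(a)}\phi=0$ for $a>a_0$, by the product rule. Let $d>n$ and $k=d-n-1$. For $0\le j\le k$, applying $F^{(j)}$ to the equation with index $d-j$ gives
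$$
\sum_a(-1)^aq^{a(k-j)}\qb{a+d}jF^{(a+d)}\phi_a=0.
$$
So Lemma \ref{lem-int} yields
\begin{equation}\label{eq-poly}
\sum_a(-1)^af(a)F^{(a+d)}\phi_a=0\qquad\text{for all $d>n$ and $f\in\CP_{d-n-1}$}.
\end{equation}
Now let $b>n+a_0$ and $s\ge0$, and put $d=b-s$. By (C),
$$
(F^{(b)}\phi)_s=\sum_{a\le a_0}\qb{n-d}{s-a}F^{(a+d)}\phi_a.
$$
If $d\le n$, then all binomials vanish, because $s-a>n-d\ge0$. If $d>n$, then $\qb{n-d}{s-a}=(-1)^{s-a}\qb{b-n-1-a}{d-n-1}$ for $a\le a_0$, and the sum vanishes by \eqref{eq-poly}. Hence $F^{(b)}\phi=0$ and $\phi\in M'$.
\end{proof}

\subsection{Operators that commute with $E$}
For an $A$-linear map $Y\colon M\to M$ of degree $c\ge0$ put
$$
Y_N=\sum_{s=0}^N(-1)^sq^{s(c-N+1)}F^{(N-s)}YF^{(s)}.
$$
The product rule alone implies
\begin{equation}\label{eq-FY}
F^{(b)}Y=\sum_{N\geq0}q^{(b-N)(c-N)}Y_NF^{(b-N)}.
\end{equation}
Indeed, the coefficient of $F^{(b-u)}YF^{(u)}$ on the right is
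$$
q^{u(c-b+u)}\sum_s(-1)^sq^{s(1-u)}\qb us,
$$
which is $\delta_{u,0}$ by \eqref{eq-bin}.

\begin{lemma}\label{lem-serre}
Let $M$ be a module. Then $Y$ commutes with all $E^{(a)}$ if and only if $Y_N=0$ for all $N>c$.
\end{lemma}
\begin{proof}
For $x\in M_n$, equation \eqref{eq-FY} gives
\begin{equation}\label{eq-psi}
\sum_a(-1)^aq^{a(d-n-c-1)}F^{(a+d)}YE^{(a)}x=\sum_Nq^{(d-N)(c-N)}Y_N\Theta_{d-N}x.
\end{equation}
Suppose that $Y_N=0$ for $N>c$. Then the right side vanishes for $d>n+c$. So $(YE^{(a)}x)_a$ is the solution of \eqref{eq-sys}, in weight $n+c$, that starts with $Yx$. Hence $YE^{(a)}x=E^{(a)}Yx$.

Conversely, if $Y$ commutes with the $E^{(a)}$, then the left side is $\Theta_dYx$, which vanishes for $d>n+c$. Let $M'$ be a submodule that is finitely generated over $A$. By $(\ast)$, almost all $Y_N$ vanish on $M'$. Suppose that the largest $N$ with $Y_NM'\ne0$ exceeds $c$. Taking $d=n+N$ in \eqref{eq-psi}, we get $Y_N\sigma x=0$ for all $n$ and all $x\in M'_n$. This is impossible, since $\sigma$ is bijective on $M'$.
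\end{proof}

\section{Operators in root directions on $X$-graded modules}\label{sec-op}

We return to a general Cartan matrix. An \emph{$EF$-system} is an $X$-graded module with operators $E_\alpha^{(n)}$ and $F_\alpha^{(n)}$ as in Theorem 1(3). No relation between the $F$-operators of different simple roots is imposed. Section \ref{sec-rk1} applies to each $\alpha\in\Pi$, with $q=v_\alpha$ and the grading by $\pr\cdot\alpha$.

\subsection{The standard objects $\Delta(\lambda)$}
For $\lambda\in X^+$ let $V(\lambda)$ be the simple highest weight module over $\DQ(v)$, with generator $m_\lambda$. The \emph{Weyl module} $\Delta(\lambda)$ is the $\CZ$-lattice generated from $m_\lambda$ by the $F_\alpha^{(n)}$. Its character is $\chi(\lambda)$. Let $B$ be the crystal of $V(\lambda)$. We use the following theorems of Kashiwara; see also \cite[Sections 2 and 3]{RH}.

\begin{enumerate}
\item[(K1)] The global basis $\{G(b)\}_{b\in B}$ is a $\CZ$-basis of $\Delta(\lambda)$ \cite{K1}. If $b_0,\dots,b_l$ is an $\alpha$-string in $B$ with head $b_0$, then
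$$
F_\alpha^{(k)}G(b_j)\equiv\qb{j+k}k_\alpha G(b_{j+k}),\qquad E_\alpha^{(k)}G(b_j)\equiv\qb{l-j+k}k_\alpha G(b_{j-k})
$$
modulo the span of the $G(b)$ with $b$ in longer $\alpha$-strings. Here $G(b_i)=0$ unless $0\le i\le l$ \cite[(3.1.2)]{K2}.
\item[(K2)] Let $\alpha_1,\alpha_2,\dots$ be simple roots. Let $B^0$ consist of the highest element, and let $B^i$ be the union of the $\alpha_i$-strings that meet $B^{i-1}$. (These are Demazure crystals.) The $\CZ$-span $\Delta^i$ of $G(B^i)$ is stable under all $E_\beta^{(n)}$, and for $i\ge1$ under the $F_{\alpha_i}^{(n)}$. A string that meets $B^i$ does so either in its head alone or entirely \cite[Propositions 3.2.3 and 3.3.5]{K2}.
\end{enumerate}

\subsection{The universal property of $\Delta(\lambda)$}

\begin{proposition}\label{prop-univ}
Let $M$ be an $EF$-system, and let $x\in M_\lambda$ be a nonzero vector that is killed by all $E_\alpha^{(n)}$ with $n>0$. Then $\lambda$ is dominant, and there is a unique homomorphism of $EF$-systems $\Delta(\lambda)\to M$ with $m_\lambda\mapsto x$.
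\end{proposition}
\begin{proof}
Dominance follows from \eqref{eq-prim}, and uniqueness is clear. Choose $\alpha_1,\alpha_2,\dots$ so that each simple root occurs infinitely often. Then $\Delta(\lambda)=\bigcup_i\Delta^i$. Define $\varphi^0\colon\Delta^0\to M$ by $m_\lambda\mapsto x$. We show that a graded map $\varphi^{i-1}\colon\Delta^{i-1}\to M$ that commutes with all $E$-operators extends to a map $\varphi^i$ on $\Delta^i$ that commutes with all $E$-operators and with the $F_{\alpha_i}^{(n)}$. The union of the $\varphi^i$ is then the desired homomorphism.

Put $\alpha=\alpha_i$. Let $\Gamma\subset\Delta^i\oplus M$ be the graph of $\varphi^{i-1}$, and let $Q=\sum_nF_\alpha^{(n)}\Gamma$. By (C), $Q$ is stable under all $E$-operators. So it suffices to show that the projection $Q\to\Delta^i$ is bijective, for then $Q$ is the graph of the extension.

We work in one coset of $\DZ\alpha$ at a time. List the finitely many $\alpha$-strings of $B^i$ in that coset by decreasing length. Let $\Delta_t$ be the span of the basis vectors in the first $t$ strings. It is stable under the $E_\alpha^{(n)}$ and $F_\alpha^{(n)}$ by (K1) and (K2). Let $\Gamma_t$ be the part of $\Gamma$ lying over $\Delta_t$, and let $Q_t=\sum_nF_\alpha^{(n)}\Gamma_t$. We show that each map $Q_t/Q_{t-1}\to\Delta_t/\Delta_{t-1}$ is bijective. Let $b_0,\dots,b_l$ be the $t$-th string. By (K2) there are two cases.

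Suppose that the string meets $B^{i-1}$ in $b_0$ alone, and let $z\in\Gamma$ lie over $G(b_0)$. Then $z$ generates $Q_t/Q_{t-1}$, and $E_\alpha^{(n)}z\in\Gamma_{t-1}$ for $n>0$. By \eqref{eq-prim}, $Q_t/Q_{t-1}$ is spanned by the $F_\alpha^{(k)}z$ with $0\le k\le l$.

Suppose that the string is contained in $B^{i-1}$, and let $z\in\Gamma$ lie over $G(b_l)$. By (K1), $z$ generates $\Gamma_t/\Gamma_{t-1}$ under the $E_\alpha^{(k)}$, and $E_\alpha^{(n)}z\in\Gamma_{t-1}$ for $n>l$. By the mirror image of \eqref{eq-prim}, the class of $z$ in $Q_t/Q_{t-1}$ is killed by the $F_\alpha^{(n)}$ with $n>0$. So $Q_t/Q_{t-1}$ is spanned by the $E_\alpha^{(k)}z$ with $0\le k\le l$.

In both cases (K1) shows that these $l+1$ spanning vectors map to a basis of $\Delta_t/\Delta_{t-1}$. So the map is bijective.
\end{proof}

\section{The connection to representation theory}

Let $\ff$ be Lusztig's integral form, that is, the $\CZ$-algebra generated by the $F_\alpha^{(n)}$ inside the quantum group over $\DQ(v)$. An integrable $U_A$-module is an $EF$-system over $A$ in which the $F$-operators and the $E$-operators each define an action of $\ff$ \cite[31.1.3, 31.2.4]{L}.

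\subsection{A presentation of the integral form}

\begin{theorem}\label{thm-pres}
The $\CZ$-algebra $\ff$ is presented by the generators $F_\alpha^{(n)}$, the relations $F_\alpha^{(0)}=1$ and $F_\alpha^{(a)}F_\alpha^{(b)}=\qb{a+b}a_\alpha F_\alpha^{(a+b)}$, and the Serre--Lusztig relations.
\end{theorem}
\begin{proof}
Let $\tilde\ff$ be the algebra defined by the first two kinds of relations. It is spanned by the words in divided powers in which neighboring roots differ. These words are linearly independent in the free $\DQ(v)$-algebra on the $F_\alpha$, so $\tilde\ff$ is a lattice in that algebra. Let $J\subset\tilde\ff$ be the ideal generated by the Serre--Lusztig relations. It maps to zero in $\ff$ by \cite[7.1.5]{L}.

Fix $\lambda\in X^+$ and give $1$ the weight $\lambda$. On the free algebra let $F_\alpha$ act by left multiplication. Define $E_\alpha$ recursively by $E_\alpha1=0$ and the case $a=b=1$ of (C); this is the quantum version of the space of simple root paths in \cite{F1}. The divided powers then satisfy (C), so they preserve $\tilde\ff$. Put
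$$
K=J+\sum_{\alpha\in\Pi}\ \sum_{n>\pr\lambda\alpha}\tilde\ff F_\alpha^{(n)}.
$$
We claim that $K$ is stable under each $E_\gamma^{(p)}$.

By (C) we can move $E_\gamma^{(p)}$ to the right through any word, at the cost of lowering exponents. For $n>\pr\lambda\alpha$ the vector $E_\gamma^{(p)}F_\alpha^{(n)}1$ with $p>0$ is zero if $\gamma\neq\alpha$. If $\gamma=\alpha$ it equals $\qb{p-n+\pr\lambda\alpha}p_\alpha F_\alpha^{(n-p)}1$, which is zero unless $n-p>\pr\lambda\alpha$. So it remains to show that $E_\gamma^{(p)}S^{m,N}_{\alpha,\beta}x\in J$ for $N>c=-m\pr\beta\alpha$ and $x\in\tilde\ff$ of some weight $\mu$. This is clear if $\gamma\notin\{\alpha,\beta\}$. Put $q=v_\alpha$.

Let $\gamma=\alpha$. Write $Y=F_\beta^{(m)}$ and $n=\pr\mu\alpha$, so that $S^{m,N}_{\alpha,\beta}=Y_N$. From (C) and the identity $[u+w]-q^w[u]=q^{-u}[w]$ we get
$$
E_\alpha Y_Nx=Y_NE_\alpha x+q^{-n}[c-N+1]\,Y_{N-1}x.
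$$
Iterating this and dividing by $[p]!$ gives
$$
E_\alpha^{(p)}Y_Nx=\sum_tq^{-t(n+p-t)}\qb{c-N+t}tY_{N-t}E_\alpha^{(p-t)}x.
$$
The binomial vanishes if $N-t\le c$. So the sum lies in $J$.

Let $\gamma=\beta$. Put $e=-\pr\beta\alpha$ and $e'=-\pr\alpha\beta$, so that $c=me$ and $v_\beta^{e'}=q^e$. By (C),
$$
E_\beta^{(p)}S^{m,N}_{\alpha,\beta}x=\sum_{t=0}^m\Bigl(\sum_s(-1)^sf_t(s)F_\alpha^{(N-s)}F_\beta^{(m-t)}F_\alpha^{(s)}\Bigr)E_\beta^{(p-t)}x,
$$
where
$$
f_t(s)=q^{s(c-N+1)}\qb{p-m+\pr\mu\beta+se'}t_\beta.
$$
The two factors of $f_t$ lie in $\CP_{N-c-1}$ and $\CP_{te}$. Hence $f_t\in\CP_k$ for $k=N-1-(m-t)e$. By Lemma \ref{lem-int}, it suffices to consider the bracket with $f_t(s)$ replaced by $q^{-(k-j)s}\qb sj$, where $0\le j\le k$. It is then a unit multiple of $S_{\alpha,\beta}^{m-t,N-j}F_\alpha^{(j)}$. This lies in $J$, since $N-j>(m-t)e$. The claim is proved.

So both families of operators act on $\tilde\ff/K$. The $E$-operators are locally nilpotent because the weights are bounded above. The $F$-operators are locally nilpotent by induction on the length of a word, using \eqref{eq-FY} and the Serre--Lusztig relations. Thus $\tilde\ff/K$ is an $EF$-system, and Proposition \ref{prop-univ} gives a homomorphism $\Delta(\lambda)\to\tilde\ff/K$ with $m_\lambda\mapsto1$.

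Now let $u\in\tilde\ff$ be homogeneous with image zero in $\ff$. Then $um_\lambda=0$, so $u\in K$. If all $\pr\lambda\alpha$ are large enough, then $K$ and $J$ agree in the degree of $u$. Hence $u\in J$.
\end{proof}

\subsection{Proof of Theorem 1}
Clearly (1) implies (3). Assume (3). Proposition \ref{prop-rk1} gives the Lefschetz property, and shows that the $F$-operators determine the $E$-operators. Lemma \ref{lem-serre}, applied to $Y=F_\beta^{(m)}$, gives the Serre--Lusztig relations. So (2) holds. By the mirror image of the lemma, the $E$-operators satisfy these relations too. Now Theorem \ref{thm-pres} yields (1).

Assume (2). For each $\alpha$, apply Proposition \ref{prop-rk1} to each coset of $\DZ\alpha$. This yields operators $E_\alpha^{(n)}$ that satisfy $(\ast)$ and the second line of (C). The first line of (C) follows from Lemma \ref{lem-serre}. So (3) holds. \qed

\section{Tilting modules and HR-forms}\label{sec-tilt}

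\subsection{Weyl filtrations}
Let $\CO$ be the category of integrable $U_A$-modules whose weights lie in a finite union $\Lambda$ of sets $\{\mu\mid\mu\le\gamma\}$. A \emph{Weyl filtration} is an exhaustive ascending chain of submodules, finite or infinite and starting at $0$, with subquotients of the form $\Delta(\lambda)\otimes_\CZ P$, where $P$ is a finitely generated projective $A$-module. For non-dominant $\mu$ we put $\Delta(\mu)=0$ and $\chi(\mu)=0$.

Enumerate $\Lambda=\{\mu_1,\mu_2,\dots\}$ so that $\mu_i>\mu_j$ implies $i<j$. For $M$ in $\CO$ let $M^j$ be the submodule generated by $M_{\mu_1},\dots,M_{\mu_j}$. The sum of these spaces is stable under the $E$-operators, so it generates $M^j$ under the $F$-operators alone. Therefore $(M^{j-1})_{\mu_j}=D_{\mu_j}(M)$, and $M^j/M^{j-1}$ is generated by its top weight space $C_{\mu_j}(M)$. Proposition \ref{prop-univ} gives natural surjections
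$$
\pi_j\colon\Delta(\mu_j)\otimes_\CZ C_{\mu_j}(M)\to M^j/M^{j-1}.
$$

\begin{lemma}\label{lem-weyl}
Let $M$ be an object of $\CO$ that satisfies $(\ast\ast)$. The following are equivalent.
\begin{enumerate}
\item $M$ has a Weyl filtration.
\item {\rm(W)} holds.
\item All $C_{\mu_j}(M)$ are projective and all $\pi_j$ are bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
For a residue field $k$, the maps $\pi_j$ of $M_k$ show that
$$
\ch M_k\le\sum_\mu\dim C_\mu(M_k)\chi(\mu)
$$
coefficientwise, with equality if and only if they are all bijective.

Assume (1). Then $M_k$ has a Weyl filtration, with multiplicities $n_\mu$, say. Since $C_\mu$ is right exact, $\dim C_\mu(M_k)\le n_\mu$. As $\ch M_k=\sum n_\mu\chi(\mu)$, we obtain (2).

Assume (2), and suppose by induction that the weight spaces of $M/M^{j-1}$ are projective. One of them is $C_{\mu_j}(M)$. The formation of $M/M^{j-1}$ commutes with base change. So the map $\Delta(\mu_j)\otimes C_{\mu_j}(M)\to M/M^{j-1}$ is injective modulo every maximal ideal. On each weight space it is a map of finitely generated projective modules, so it is split injective. Hence $\pi_j$ is bijective and the weight spaces of $M/M^j$ are projective. This proves (3), and (3) clearly implies (1).
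\end{proof}

For $M$ as in the lemma, the \emph{contravariant dual} is $dM=\bigoplus_\mu M_\mu^*$, where $F_\alpha^{(n)}$ acts by the transpose of $E_\alpha^{(n)}$ and vice versa. The weights of $M$ are bounded above and, by Lemma \ref{lem-theta}, stable under each $s_\alpha$. So each coset of $\DZ\alpha$ contains only finitely many of them, and $dM$ is again an $EF$-system. By Theorem 1 it lies in $\CO$. We call $M$ a \emph{tilting module} if $M$ and $dM$ have Weyl filtrations. A \emph{contravariant form} is a bilinear form given by a homomorphism $M\to dM$.

The space $C_\lambda(dM_k)$ is dual to the common kernel of the $E_\alpha^{(n)}$, $n>0$, on $(M_k)_\lambda$. By \eqref{eq-prim} this kernel is $P_\lambda(M_k)$. Hence
\begin{equation}\label{eq-dual}
\text{$dM$ has a Weyl filtration}\iff\text{$M$ satisfies (W$'$)}.
\end{equation}

\subsection{Contravariant forms on tilting modules}

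\begin{lemma}\label{lem-ext}
Let $M$ and $M'$ be objects of $\CO$ with weights in $\Lambda$, and suppose that $M$ satisfies $(\ast\ast)$ and has a Weyl filtration. Let $\varphi_i\colon M_{\mu_i}\to M'_{\mu_i}$, for $i\le j$, be linear maps that commute with all operators between these weight spaces. Then the $\varphi_i$ extend uniquely to a homomorphism $M^j\to M'$.
\end{lemma}
\begin{proof}
Let $Q\subset M\oplus M'$ be the submodule generated by the graphs of the $\varphi_i$. Then $Q=Q^j$, and for $i\le j$ the space $Q_{\mu_i}$ is the graph of $\varphi_i$. So the projection identifies $C_{\mu_i}(Q)$ with $C_{\mu_i}(M)$. The composite of the surjections
$$
\Delta(\mu_i)\otimes C_{\mu_i}(Q)\to Q^i/Q^{i-1}\to M^i/M^{i-1}
$$
is bijective by Lemma \ref{lem-weyl}. Hence $Q\to M^j$ is bijective, and $Q$ is the graph of the extension.
\end{proof}

\begin{proposition}\label{prop-form}
If $A$ is semilocal, then every tilting module $M$ admits an HR-form.
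\end{proposition}
\begin{proof}
We construct perfect symmetric forms on $M_{\mu_1},M_{\mu_2},\dots$ such that
\begin{equation}\label{eq-adj}
(F_\alpha^{(n)}x,y)=(x,E_\alpha^{(n)}y)
\end{equation}
whenever the weight of $y$ has been treated. Suppose this is done for $\mu_1,\dots,\mu_{j-1}$, and put $\mu=\mu_j$ and $D=D_\mu(M)$. The forms give isomorphisms $M_{\mu_i}\to(dM)_{\mu_i}$ for $i<j$. We apply Lemma \ref{lem-ext} to them and to their inverses, and obtain $M^{j-1}\cong(dM)^{j-1}$. In weight $\mu$ this is an isomorphism
$$
\psi\colon D\to D_\mu(dM)\subset M_\mu^*,\qquad\psi(F_\alpha^{(n)}x)(y)=(x,E_\alpha^{(n)}y).
$$
By Lemma \ref{lem-weyl}, $D$ is a direct summand of $M_\mu$, and $\psi\colon D\to M_\mu^*$ is split injective.

The pairing $\psi$ is symmetric on $D\times D$. Indeed, by (C) and \eqref{eq-adj},
$$
\psi(F_\alpha^{(a)}x)(F_\beta^{(b)}y)=
\begin{cases}
(E_\beta^{(b)}x,E_\alpha^{(a)}y),&\alpha\ne\beta,\\
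\sum_t\qb{a+b+\pr\mu\alpha}t_\alpha(E_\alpha^{(b-t)}x,E_\alpha^{(a-t)}y),&\alpha=\beta.
\end{cases}
$$
So $\psi$ extends to a symmetric form $g_0$ on $M_\mu$, for instance the one that vanishes on a complement of $D$.

Let $k$ be one of the finitely many residue fields. Since $\psi\otimes k$ is injective, the radical of $g_0\otimes k$ meets $D_k$ trivially. Choose a complement $H\supset D_k$ of the radical and a non-degenerate symmetric form on $(M_\mu)_k/H$. Pull the latter back to a form $g_k$ on $(M_\mu/D)_k$. Then $g_0\otimes k+g_k$ is non-degenerate, being an orthogonal sum of non-degenerate forms on $H$ and on the radical. As $M_\mu/D$ is projective, the Chinese remainder theorem gives a symmetric form $g$ on $M_\mu/D$ that lifts all $g_k$. Now $g_0+g$ is perfect and agrees with $\psi$ on $D\times M_\mu$. This is \eqref{eq-adj} in weight $\mu$.
\end{proof}

\subsection{Proof of Theorem 2}
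Statements (1) and (2) are equivalent by Theorem 1, Lemma \ref{lem-weyl} and \eqref{eq-dual}.

Assume (4), with $A$ arbitrary. The adjoints of the $F_\alpha^{(n)}$ inherit the product rule, and they are locally nilpotent by $(\ast\ast)$. By Theorem 1, $M$ lies in $\CO$. It has a Weyl filtration by Lemma \ref{lem-weyl}, and the form gives $M\cong dM$. So (4) implies (1) over every ring. For semilocal $A$ the converse is Lemma \ref{lem-weyl} together with Proposition \ref{prop-form}.

Finally, each condition in (2) holds for $M$ if and only if it holds for all localizations at maximal ideals. So the local case shows that (2) and (3) are equivalent. \qed

\subsection{The $p$-adic case}
Let the root system be finite, $A=\DZ_p$ and $v=1$. For an upwardly closed set $I\subset X$, let $M_I$ be generated by the $M_\mu$, $\mu\in I$, under the $F_\alpha^{(n)}=F_\alpha^n/n!$.

\begin{corollary}\label{cor-padic}
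Let $p$ be any prime. Suppose that $M$ is free of finite rank, satisfies $(\ast)$, and that each $M_I$ is a direct summand over $\DZ_p$. Then $M$ is a tilting module if and only if it admits an HR-form. Every HR-form is faithful on each $M_I$.
\end{corollary}
\begin{proof}
Under either condition $M$ is a $U_A$-module, by Theorem 1. For $I=\{\mu\mid\mu>\lambda\}$ the module $C_\lambda(M)=(M/M_I)_\lambda$ is free. So it has the same dimension over $\mathbb F_p$ as over $\DQ_p$, and complete reducibility over $\DQ_p$ gives (W). Now apply Theorem 2. The last claim holds because $M_I\otimes\DQ_p$ is a sum of isotypic components, and distinct components are orthogonal.
\end{proof}

Over $\DZ_p$ the relations (C) follow from the case $a=b=1$. So our HR-forms are exactly the $p$-adic HR-forms of \cite{F1}, and the faithfulness axiom there is redundant.

\begin{remark}
Theorem 1 of \cite{F1}, on graded representations of the Lie algebra defined by Serre's presentation, also holds in characteristic $2$. The characteristic enters its proof only through the choice of an orthogonal basis of $M_\lambda$, in the case that $M$ is generated by a top weight space $M_\lambda$ \cite[Proposition 3.15]{F1}. No such basis is needed. Let $P(\lambda)$ be the space of simple root paths of \cite{F1}. By the computation in \cite[Proposition 3.12]{F1}, the natural surjection $P(\lambda)\otimes M_\lambda\to M$ pulls the HR-form back to the tensor product of the forms on the two factors. Its kernel is therefore the radical $\operatorname{rad}P(\lambda)\otimes M_\lambda$. So $M$ is a direct sum of copies of $P(\lambda)/\operatorname{rad}P(\lambda)$, which is all that the rest of that proof uses.
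\end{remark}

\section{Positive definite HR-forms over $\DZ$}\label{sec-Z}

Whenever $A=\DZ$ we take $v=1$. Then $\Delta(\lambda)\otimes\DQ$ is the simple highest weight module of the Kac--Moody algebra \cite[33.1]{L}, and its contravariant form is positive definite \cite[Theorem 11.7]{Kac}. The next lemma is Zarhin's trick \cite{Z}.

\begin{lemma}\label{lem-zarhin}
Let $D$ be a free $\DZ$-module of finite rank with a positive definite symmetric form $\varphi\colon D\to D^*$. Then $D^{\oplus4}\oplus(D^*)^{\oplus4}$ carries a positive definite perfect symmetric form that restricts to $\varphi$ on each copy of $D$. If $D$ is a $U_\DZ$-module and $\varphi$ is contravariant, then this form is contravariant on $D^{\oplus4}\oplus(dD)^{\oplus4}$.
\end{lemma}
\begin{proof}
Choose $N\ge1$ such that $N\varphi^{-1}$ is integral. Write $N-1$ as a sum of four squares. Multiplication by the corresponding quaternion is an integral $4\times4$ matrix $S$ with $S^tS=(N-1)I_4$. Take the form with Gram matrix
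$$
\begin{pmatrix}\varphi\otimes I_4&1\otimes S\\1\otimes S^t&N\varphi^{-1}\otimes I_4\end{pmatrix},
$$
where $1$ is the canonical pairing. The Schur complement of the upper left block is $\varphi^{-1}\otimes I_4$. So the form is positive definite of determinant $1$. Each block is contravariant if $\varphi$ is.
\end{proof}

\subsection{Existence of tilting modules}

\begin{proposition}\label{prop-exist}
For any symmetrizable Cartan matrix, any $A$ and any $\lambda\in X^+$, there is a tilting module $T$ with an HR-form such that all weights of $T$ are $\le\lambda$ and $T_\lambda$ is free of rank one. For $A=\DZ$ the form can be chosen positive definite.
\end{proposition}
\begin{proof}
By base change we may assume that $A$ is $\CZ$ or $\DZ$. Let $K$ be its fraction field, and put $V_K(\mu)=\Delta(\mu)\otimes K$. Enumerate the weights $\le\lambda$ as above, with $\mu_1=\lambda$. We construct modules $T_1\subset T_2\subset\cdots$ with finite Weyl filtrations and compatible symmetric contravariant forms. The form on $T_j$ will be non-degenerate over $K$, and positive definite if $A=\DZ$. The weight spaces of $T_j$ for $\mu_1,\dots,\mu_j$ will generate $T_j$, carry perfect forms, and remain unchanged afterwards. Then $T=\bigcup T_j$ has a Weyl filtration and is self-dual, as required.

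Start with $T_1=\Delta(\lambda)\otimes A$. Given $T_j$, put $\mu=\mu_{j+1}$ and $D=(T_j)_\mu$. Suppose that $\pr\mu\alpha<0$ for some $\alpha$. The map $T_j\to dT_j$ is bijective in the weight $s_\alpha\mu>\mu$ and commutes with $\sigma$. So it is bijective in weight $\mu$, and we put $T_{j+1}=T_j$.

Suppose that $\mu$ is dominant. Embed $D$ isometrically, with free cokernel, in a free module $\Omega$ of finite rank with a perfect symmetric form. Over $\CZ$ take $\Omega=D\oplus D^*$, with the given form on $D$, zero on $D^*$, and the canonical pairing between the two. Over $\DZ$ use Lemma \ref{lem-zarhin}. Let $Z$ be the orthogonal complement of $D_K$ in $\Omega_K$. The orthogonal sum $(T_j)_K\oplus(V_K(\mu)\otimes Z)$ has $\Omega_K$ as its $\mu$-weight space. Define $T_{j+1}=T_j+\ff\,\Omega$ inside it.

For $y\in\Omega$ and $n>0$, the vector $E_\alpha^{(n)}y$ pairs integrally with $(T_j)_{\mu+n\alpha}$, by \eqref{eq-adj}. As the form on that space is perfect, $E_\alpha^{(n)}y\in T_j$. Hence $T_{j+1}$ is a $U_A$-module. The surjection $\Delta(\mu)\otimes(\Omega/D)\to T_{j+1}/T_j$ is bijective, because its composite with the projection to $V_K(\mu)\otimes Z$ is injective. Finally, the form is $A$-valued on $T_{j+1}$. This follows from \eqref{eq-adj}, since it is $A$-valued on the generating weight spaces.
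\end{proof}

\subsection{Proof of Theorem 3}
(1) If $M^{\oplus r}$ admits an HR-form, then it is a tilting module by Theorem 2. The conditions of Theorem 2(2) pass from $M^{\oplus r}$ to $M$.

Conversely, let $M$ be a tilting module. By Proposition \ref{prop-form}, $M$ and $dM$ become isomorphic over each localization $\DZ_{(p)}$. Both are lattices over the $\DZ$-algebra generated by the operators and the weight projections on $M\oplus dM$. This is an order in a semisimple $\DQ$-algebra, by complete reducibility. By a theorem of Jacobinski \cite{Jac}, two locally isomorphic lattices over such an order have isomorphic $t$-th direct powers for some $t\ge1$. So
$$
M^{\oplus8t}\cong\bigl(M^{\oplus4}\oplus(dM)^{\oplus4}\bigr)^{\oplus t}.
$$
As $M_\DQ$ is semisimple, $M$ carries a positive definite integral contravariant form. Now Lemma \ref{lem-zarhin} gives a positive definite HR-form on $M^{\oplus8t}$.

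(2) In the adjoint representation $\fgl_n(\DQ)$ put $z=\frac1nI_n$ and $\omega=E_{11}-z$. For an integer $a$ prime to $n$ define
$$
M(a)=\fsl_n(\DZ)\oplus\DZ(a\omega+z).
$$
This is a $U_\DZ$-module. The module $M(1)=\fgl_n(\DZ)$ is an extension of the trivial module by the Weyl module $\fsl_n(\DZ)$, and $\operatorname{tr}(xy^t)$ is an HR-form on it. So it is a tilting module. At each prime other than $n$, the localizations of $M(a)$ and $M(1)$ coincide. At $n$ they differ by rescaling $z$ by the unit $a$. By Theorem 2, $M(a)$ is a tilting module.

Suppose that $M(a)^{\oplus r}$ carries an HR-form. It is contravariant, by the uniqueness in Theorem 1. By Schur's lemma it is, over $\DQ$, the orthogonal sum of $\operatorname{tr}(xy^t)\otimes P$ on $\fsl_n(\DQ)\otimes\DQ^r$ and of a form with Gram matrix $Q$ on the $r$ copies of $z$. Perfectness on the root spaces gives $P\in\mathrm{GL}_r(\DZ)$. The determinant on the zero weight space is then $\pm n^r\det Q$, so $\det(nQ)=\pm1$.

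The Gram matrix of the $r$ copies of $a\omega+z$ is $a^2\frac{n-1}nP+Q$, and it must be integral. Hence $nQ$ is integral and $nQ\equiv a^2P\pmod n$. Taking determinants gives $a^{2r}\equiv\pm1\pmod n$. If $a$ is a primitive root modulo $n$, this forces $n-1$ to divide $4r$. \qed

\end{document}
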